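\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\begin{document}

\title[Finite-temperature bound on vortex lattice melting]{A finite-temperature bound on vortex lattice melting in the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper bounds on the shear modulus $G$ of a rotating two-dimensional Bose gas in the lowest Landau level, without perturbation theory or any assumption on lattice defects. The question was raised by Bereta \emph{et al} [arXiv:2603.01911], whose classical field simulations find melting at about half of the temperature allowed by the Gifford--Baym bound. For the classical field with chemical potential $\mu$, coupling $g$ and vortex density $n_v$, we prove that $gG/\mu^2\leq0.1782-0.47\,t+3.4\,t^2$ in the thermodynamic limit, where $t=gn_vk_BT/\mu^2$. The zero-temperature value is $0.1772$. Stability against dislocation unbinding then requires $k_BT<\mu^2/(63.4\,gn_v)$. This is $0.69\,\mu/\hbar\Omega$ times the bound used for the simulations, with $\Omega$ the rotation frequency, and it is 3\% below the estimate built on the zero-temperature modulus of the lowest Landau level. The same bound holds for the quantum gas at large filling factor, and a slightly weaker one holds at every filling factor. In a local density approximation, the rim of the simulated clouds loses its crystalline order seven to nine times below the Gifford--Baym temperature.
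\end{abstract}

\section{Introduction}

A two-dimensional crystal survives only while it is stiff enough to keep its dislocations bound in pairs. The Kosterlitz--Thouless--Halperin--Nelson--Young (KTHNY) theory~\cite{KT,NH,Young} turns this statement into an inequality between the temperature and the elastic constants. The inequality is saturated at the temperature $T_{s/h}$ where the solid gives way to a hexatic, and it must also hold in a solid that melts earlier through a first-order transition. For a lattice of superfluid vortices, only the shear modulus enters~\cite{Fisher,GB}.

Gifford and Baym~\cite{GB} applied this criterion to rotating Bose gases. With the zero-temperature modulus of an incompressible superfluid, it limits the crystal to temperatures below
\begin{equation}
k_BT_{\rm inc}=\frac{\mu}{8\sqrt3\,\tilde g},
\label{eq:Tinc}
\end{equation}
where $g=\hbar^2\tilde g/M$ is the coupling constant and $M$ the atomic mass. Melting has since been observed well below this value, first in an experiment~\cite{Sharma} and then in simulations of the stochastic projected Gross--Pitaevskii equation (SPGPE) by Bereta \emph{et al}~\cite{Bereta}. These authors find the liquid at about $T_{\rm inc}/2$. They leave the difference unexplained and propose to look for a better bound in the lowest Landau level (LLL).

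The zero-temperature modulus is also known in the LLL~\cite{Sinova,Sonin,Cozzini}, and was used in Ref.~\cite{GB}. In terms of the chemical potential and of the vortex density $n_v=M\Omega/\pi\hbar$, it gives
\begin{equation}
k_BT_0=\frac{\mu^2}{61.4\,gn_v}.
\label{eq:T0}
\end{equation}
However, the criterion involves the modulus at the melting point. Equations~\eref{eq:Tinc} and \eref{eq:T0} are therefore bounds only if fluctuations do not stiffen the lattice, which was assumed. Recent mathematical work on the Abrikosov lattice~\cite{DiFratta,Ratio} concerns the ground state. At finite temperature, the modulus and the melting point of the classical LLL field have been estimated by Monte Carlo sampling~\cite{Hu,Sasik}.

Here we bound the exact finite-temperature modulus, which includes all anharmonic effects and all defects, both for the classical field and for the quantum gas. The resulting melting bound lies below \eref{eq:T0}. Three known tools are used: the comparison with an affine deformation~\cite{Sasik,Haldane}, the self-duality of LLL density correlations~\cite{Haldane}, of which the sum rule of Ref.~\cite{Hu} is a special case, and a Cram\'er--Rao inequality obtained by integration by parts, as in Mermin's work~\cite{Mermin}. We combine them through a non-negative auxiliary polynomial. This idea comes from linear programming bounds on sphere packings~\cite{CE}, and related positivity arguments bound quantum Hall energies~\cite{Gao,GaoWang}. To our knowledge, the resulting bounds on the thermal shear modulus are new.

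Section~\ref{sec:model} sets up the model and the three tools. Section~\ref{sec:results} states and proves the bounds, and applies them to the trap of Ref.~\cite{Bereta}. Their scope is examined in Section~\ref{sec:discussion}, and Section~\ref{sec:conclusion} concludes.

\section{Model and Analytical Methods}
\label{sec:model}

\subsection{Thermal equilibrium in the lowest Landau level}

We consider a uniform gas in a periodic cell of area $A$ holding $N_v=n_vA$ vortices. The thermodynamic limit is $N_v\to\infty$ at fixed cell shape. Lengths are in units of $\sqrt{\hbar/M\Omega}$, and positions $z$ and wave vectors $q$ are written as complex numbers. The LLL is an $N_v$-dimensional space of fields $\psi=f(z)e^{-|z|^2/2}$, with $f$ entire. When the SPGPE~\cite{Gardiner} is projected on this space, its stationary distribution is proportional to $e^{-\mathcal K/k_BT}$, with
\begin{equation}
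\mathcal K=\int d^2r\left(\frac g2\rho^2-\mu\rho\right),\qquad\rho=|\psi|^2 .
\label{eq:K}
\end{equation}
Here $g>0$, and $\mu>0$ is measured from the LLL energy. We write $\langle\cdot\rangle$ for thermal averages and set
\[
\theta=n_vk_BT,\qquad t=g\theta/\mu^2,\qquad x_q=|q|^2/4 .
\]

For $q$ in the reciprocal lattice of the cell, the Fourier coefficients of the density are
\begin{equation}
\rho_q=\frac1A\int d^2r\,\rho\,e^{-iq\cdot r}=\frac{e^{-x_q/2}}{A}\,(\psi,\tau_q\psi).
\label{eq:rhoq}
\end{equation}
The magnetic translation $\tau_q=\tau_{-q}^\dagger$ is unitary and acts as $f(z)\mapsto e^{-|d|^2/2-\bar dz}f(z+d)$, with $d=-iq/2$. In particular $|\tau_q\psi(z)|^2=\rho(z+d)$. We define the mean density, the structure factor, its weighted sums and its moments by
\begin{equation}
\fl n=\langle\rho_0\rangle,\qquad S_q=\langle|\rho_q|^2\rangle,\qquad[\varphi]=\sum_q\varphi(x_q)S_q,\qquad m_j=[x^j],
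\label{eq:defs}
\end{equation}
where the sum includes $q=0$. The interaction energy per unit area is $gm_0/2$.

The \emph{quantum gas} is the grand canonical Gibbs state of the normally ordered operator \eref{eq:K} on the bosonic Fock space of the LLL. In that case $S_q$ denotes the normally ordered average.

\subsection{Shear modulus and stability criterion}

Deform the cell by the area-preserving map $U=e^{\epsilon\sigma/2}$, where $\sigma$ is one of the two real Pauli matrices, and let $\Phi(\epsilon)$ be the grand potential. The shear modulus $G$ is $\Phi''(0)/A$, averaged over the two choices of $\sigma$. They give equal values in a triangular crystal.

Our statements on $G$ are unconditional. To deduce a melting temperature we use the same physical input as Ref.~\cite{GB}. In a crystal phase, $G$ computed in large commensurate cells is the renormalized modulus (denoted $2C_{2,\rm R}$ there), and dislocations stay bound only if $Ga_v^2\geq4\pi k_BT$. With the lattice spacing $a_v^2=2/(\sqrt3n_v)$, this \emph{stability criterion} reads
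\begin{equation}
G\geq2\sqrt3\,\pi\,\theta .
\label{eq:KT}
\end{equation}

The algebra of the $\tau_q$ involves only cross products of wave vectors, which $U$ preserves. The LLL carries an irreducible representation of this algebra, unique up to a change of basis and to phases that drop out of $|\rho_q|^2$. The deformed cell is thus described by the same matrices $\tau_q$, with the interaction energy
\[
\frac g{2A}\sum_qe^{-|U^{-1}q|^2/4}\,|(\psi,\tau_q\psi)|^2 .
\]
We have $|U^{-1}q|^2=|q|^2(\cosh\epsilon-\chi\sinh\epsilon)$, where $\chi=\cos2\phi$ or $\sin2\phi$ for the two shears and $\phi$ is the polar angle of $q$. The second derivative of the exponential at $\epsilon=0$ is $(\chi^2x_q^2-x_q)e^{-x_q}$, and $\chi^2$ averages to $1/2$. Since $\Phi''=\langle\mathcal K''\rangle-{\rm Var}(\mathcal K')/k_BT$, we obtain
\begin{equation}
G\leq B\equiv\frac g4\,[x^2-2x].
\label{eq:Born}
\end{equation}
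For the quantum gas, \eref{eq:Born} follows from the variational inequality $\Phi(\epsilon)\leq\Phi(0)+\langle\mathcal K(\epsilon)-\mathcal K(0)\rangle$, which is an equality at $\epsilon=0$.

As a check, the perfect Abrikosov lattice has $S_q=n^2e^{-x_q}$ on its reciprocal lattice, whose first three shells contain six vectors each, at $x_q=(1,3,4)\times2\pi/\sqrt3$. This gives $m_0=1.1596\,n^2$, $\mu=1.1596\,gn$ and
\begin{equation}
B=0.2383\,gn^2=0.1772\,\mu^2/g\equiv G_0 .
\label{eq:G0}
\end{equation}
This is the known modulus, $C_2=G_0/2=0.1191\,gn^2$~\cite{Sinova,Sonin,Cozzini}. Inserted in \eref{eq:KT}, it yields \eref{eq:T0}.

\subsection{Sum rules for the density correlations}

We need the self-duality of Ref.~\cite{Haldane} in terms of moments, and we derive it directly in that form. Let
\begin{equation}
\varrho(z,z')=f(z)\,\overline{f(\bar z')}\,e^{-zz'}=\sum_q\rho_q\,e^{i(\bar qz+qz')/2}.
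\label{eq:cont}
\end{equation}
The two expressions agree for $z'=\bar z$. Both are entire, because $|\rho_q|\leq\rho_0e^{-x_q/2}$, so they agree everywhere. The first one shows that
\[
\varrho(z+\xi,\bar z+\zeta)\,\varrho(z,\bar z)=e^{-\xi\zeta}\,\varrho(z+\xi,\bar z)\,\varrho(z,\bar z+\zeta).
\]
Integrating over the cell with the second one gives
\[
\sum_q|\rho_q|^2e^{i(\bar q\xi+q\zeta)/2}=e^{-\xi\zeta}\sum_q|\rho_q|^2e^{i(\bar q\xi-q\zeta)/2}.
\]
The coefficient of $(\xi\zeta)^j$ yields $[x^j]=j!\,[L_j]$, where $L_j$ is the Laguerre polynomial. Hence, for any polynomial $p=\sum_jp_jx^j$,
\begin{equation}
[p]=[\tilde p],\qquad\tilde p(x)=\sum_jp_j\,j!\,L_j(x).
\label{eq:dual}
\end{equation}
This holds for each field $\psi$ separately. It is therefore also an identity between normally ordered operators, valid for the quantum gas.

The cases $j=1$ and $j=3$ read $2m_1=m_0$ and $2m_3=9m_2-3m_0$. For the classical field $S_q\geq0$, so that $0\leq[x(x-4)^2]=(13m_0-7m_2)/2$. It follows that
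\begin{equation}
m_2\leq\frac{13}7m_0,\qquad[(1-x/4)^2]=\frac34m_0+\frac{m_2}{16}\leq\frac{97}{112}m_0 .
\label{eq:m2}
\end{equation}

\subsection{Thermal density fluctuations}
\label{sec:CR}

The temperature of the classical field enters through an integration by parts. Let $Y$ be a Hermitian operator on the LLL, and let $X$ be the derivative along the flow $\psi\mapsto e^{sY}\psi$. This flow has constant divergence $2\,{\rm tr}\,Y$. For every polynomial observable $\mathcal O$,
\begin{equation}
\langle\mathcal O\,\Xi\rangle=k_BT\langle X\mathcal O\rangle,\qquad\Xi=X\mathcal K-2k_BT\,{\rm tr}\,Y .
\label{eq:IBP}
\end{equation}
Taking $Y=1$ and $\mathcal O=1$ gives the virial identity
\begin{equation}
gm_0=\mu n+\theta .
\label{eq:virial}
\end{equation}
Together with $n^2\leq m_0$, it implies $gm_0\leq\mu^2/g+2\theta$. Thus $n$ and $m_0$ stay bounded as $N_v\to\infty$.

Next let $Q=(\psi,Y\psi)$, so that $XQ=2\|Y\psi\|^2$. For any real $u$, expanding $\langle(Q-\langle Q\rangle-u\Xi)^2\rangle\geq0$ with \eref{eq:IBP} gives
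\[
{\rm Var}\,Q\geq k_BT\left\langle4u\|Y\psi\|^2-u^2X^2\mathcal K\right\rangle .
\]
We add this inequality for $Y_1=(\tau_q+\tau_{-q})/2$ and $Y_2=(\tau_q-\tau_{-q})/2i$. Since $Y_1^2+Y_2^2=1$ and $Q_1+iQ_2=Ae^{x_q/2}\rho_q$, the result is
\begin{equation}
S_q\geq n^2\delta_{q,0}+\frac{2\theta}{N_v}\,e^{-x_q}\left(2un-u^2D_q\right),
\label{eq:CR}
\end{equation}
with $D_q=\langle(X_1^2+X_2^2)\mathcal K\rangle/2A$. The quantity $D_q$ can itself be expressed through the structure factor. We show in \ref{app:D} that
\begin{eqnarray}
D_q=g\left(2b_q+c_q-m_0\right)+2\theta,\label{eq:D}\\
b_q=\sum_kS_k\cos(k\cdot d),\qquad c_q=e^{-x_q}\,{\rm Re}\sum_kS_k\,e^{\bar kq/2}.\label{eq:bc}
\end{eqnarray}

\section{Results}
\label{sec:results}

\subsection{Bounds for the shear modulus}
\label{sec:modulus}

Define
\begin{equation}
F(t)=0.1782-0.47\,t+3.4\,t^2,\qquad\eta=gn_v/\mu .
\label{eq:F}
\end{equation}
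In the crystal, $\eta$ is of the order of the inverse filling factor $n_v/n$.

\medskip\noindent\textbf{Theorem.} \emph{For all $g,\mu,T>0$, the classical LLL field satisfies}
\begin{eqnarray}
gG/\mu^2\leq0.1782+0.395\,t\qquad\mbox{\emph{in every periodic cell}},\label{eq:finite}\\
\limsup_{N_v\to\infty}\,gG/\mu^2\leq F(t),\label{eq:main}
\end{eqnarray}
\emph{and the quantum LLL gas satisfies}
\begin{equation}
\limsup_{N_v\to\infty}\,gG/\mu^2\leq0.1782\,(1+1.45\,\eta)^2+0.395\,t .
\label{eq:quantum}
\end{equation}
\emph{There is an absolute constant $C_0$ such that, for $t\leq1$ and $\eta\leq1/4$, the quantum gas also satisfies}
\begin{equation}
\limsup_{N_v\to\infty}\,gG/\mu^2\leq F(t)+C_0\sqrt\eta .
\label{eq:semi}
\end{equation}

We prove the classical statements here and the quantum ones in \ref{app:quantum}. All four use the polynomial
\begin{equation}
\fl p(x)=\frac1\Lambda\,(3x^2-44x+120)^2\,(36x^3+174x^2+718x+127),\qquad\Lambda=2\,092\,448,
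\label{eq:p}
\end{equation}
which is non-negative for $x\geq0$. Its double zeros, $3.62$ and $11.05$, are placed near the first two Bragg shells, $3.63$ and $10.88$. The cubic factor is chosen so that
\begin{equation}
p(x)+\tilde p(x)=2(\alpha+2x-x^2),\qquad\alpha=3\,302\,212/\Lambda\simeq1.57816,
\label{eq:cert}
\end{equation}
as verified in \ref{app:p}. We also need the three numbers
\begin{eqnarray*}
p_0=p(0)=1\,828\,800/\Lambda\simeq0.87400,\\
w_1=\int_0^\infty ds\,p(s)e^{-s}=2\alpha-p_0\simeq2.28231,\\
w_2=\int_0^\infty ds\,p(s)e^{-2s}=\alpha/2+1/4\simeq1.03908 .
\end{eqnarray*}

\emph{Step 1: an identity for $B$.} By \eref{eq:dual} and \eref{eq:cert}, $[p]=\alpha m_0-[x^2-2x]$. Therefore
\begin{equation}
4G\leq4B=\alpha\,gm_0-g[p].
\label{eq:key}
\end{equation}
Keeping only the term $q=0$ gives $[p]\geq p_0n^2$. With \eref{eq:virial},
\[
4G\leq\alpha(\mu n+\theta)-gp_0n^2\leq\frac{\alpha^2\mu^2}{4p_0g}+\alpha\theta .
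\]
Since $\alpha^2/16p_0\simeq0.17810$ and $\alpha/4\simeq0.39454$, this proves \eref{eq:finite}.

\emph{Step 2: the thermal part of $[p]$.} Fluctuations put weight at wave vectors where $p$ is positive, and this lowers the right-hand side of \eref{eq:key}. Multiply \eref{eq:CR} by $p(x_q)\geq0$ and sum over $q$, with the same $u$ for all $q$. As $N_v\to\infty$, $N_v^{-1}\sum_q$ becomes an integral over $s=x_q$ and an average over the direction of $q$. The error tends to zero whatever the form of $S_k$, see \ref{app:D}.

The angular average of $e^{\bar kq/2}$ is 1, so that of $c_q$ is $e^{-s}m_0$. The angular average of $\cos(k\cdot d)$ is the Bessel function $J_0(2\sqrt{sx_k})$, and
\[
\int_0^\infty ds\,s^je^{-s}J_0(2\sqrt{sx})=j!\,L_j(x)\,e^{-x}.
\]
We thus obtain
\begin{eqnarray}
[p]\geq p_0n^2+2\theta\left(2uw_1n-u^2\overline D\right)+o(1),\label{eq:plow}\\
\overline D=g\left(2[e^{-x}\tilde p]+(w_2-w_1)m_0\right)+2w_1\theta .\nonumber
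\end{eqnarray}
In \ref{app:p} we check that
\begin{equation}
e^{-x}\tilde p(x)\leq w_1(1-x/4)^2\qquad\mbox{for all }x\geq0 .
\label{eq:major}
\end{equation}
Combining this with \eref{eq:m2} gives
\begin{equation}
\overline D\leq C\,gm_0+2w_1\theta,\qquad C=\frac{41}{56}w_1+w_2\simeq2.71006 .
\label{eq:Dbar}
\end{equation}

\emph{Step 3: elimination of the density.} Insert \eref{eq:plow} and \eref{eq:Dbar} into \eref{eq:key}, and remove $m_0$ with \eref{eq:virial}. With $u=0.8/\mu$ and $y=gn/\mu$,
\[
4gB/\mu^2\leq(\alpha-\gamma_1t)\,y-p_0y^2+\alpha t+\gamma_2t^2+o(1),
\]
where $\gamma_1=3.2\,w_1-1.28\,C\simeq3.83453$ and $\gamma_2=1.28\,(C+2w_1)\simeq9.31160$. Maximizing over $y$, we find
\begin{eqnarray}
\limsup_{N_v\to\infty}\frac{gB}{\mu^2}&\leq&\frac{(\alpha-\gamma_1t)^2}{16p_0}+\frac{\alpha t+\gamma_2t^2}4\nonumber\\
&\simeq&0.17810-0.47095\,t+3.37936\,t^2 .
\label{eq:Bfinal}
\end{eqnarray}
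Each coefficient is smaller than the corresponding one in $F(t)$, which proves \eref{eq:main}.

As $T\to0$, the bound exceeds the modulus $G_0$ of the Abrikosov lattice by only 0.6\%. It falls below $G_0$ at $t\simeq0.0022$, about one seventh of $T_0$. Between this point and $T_0$, the softening of the lattice at fixed $\mu$ is therefore proved.

\subsection{Bounds for the melting temperature}

Suppose that the classical field satisfies the criterion \eref{eq:KT}, in which $2\sqrt3\pi\simeq10.8828$. Equation~\eref{eq:finite} gives $t<1/58.8$. Equation~\eref{eq:main} gives
\[
(2\sqrt3\pi+0.47)\,t-3.4\,t^2\leq0.1782 .
\]
The left-hand side increases for $0\leq t\leq1$ and equals $0.17822$ at $t=1/63.4$. A stable crystal can thus exist only for $T<T_*$, where
\begin{equation}
k_BT_*=\frac{\mu^2}{63.4\,gn_v}\simeq0.0496\,\frac{\mu^2}{\tilde g\,\hbar\Omega}.
\label{eq:Tstar}
\end{equation}
In particular $T_{s/h}\leq T_*$. Compared with the two earlier expressions,
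\begin{equation}
\frac{T_*}{T_{\rm inc}}\simeq0.69\,\frac\mu{\hbar\Omega},\qquad\frac{T_*}{T_0}\simeq0.97 .
\label{eq:ratios}
\end{equation}

For the quantum gas, \eref{eq:KT} and \eref{eq:quantum} show that a stable crystal requires
\begin{equation}
k_BT<\frac{(\mu+1.45\,gn_v)^2}{58.8\,gn_v}
\label{eq:Tq}
\end{equation}
at every filling factor. For $\eta\leq1/4$ this ensures $t<1$, so that \eref{eq:semi} applies. Because $2\sqrt3\pi t-F(t)$ has a positive minimum on $1/63.4\leq t\leq1$, the sharper bound $T<T_*$ also holds for the quantum gas once $\eta$ is small enough.

\subsection{Application to a harmonic plus quartic trap}
\label{sec:trap}

Unlike the preceding results, this subsection relies on a local density approximation. We replace $\mu$ by
\[
\mu(r)=\mu-\frac M2\left((\omega_r^2-\Omega^2)r^2+\kappa\,\omega_r^2\frac{r^4}{a_r^2}\right),
\]
which vanishes at the Thomas--Fermi radius $R_{\rm TF}$. Here $\omega_r$ is the radial trap frequency and $a_r=\sqrt{\hbar/M\omega_r}$. Reference~\cite{Bereta} uses $\kappa=1.5\times10^{-4}$, $\tilde g=0.0467$ and the energy cutoff $\mu+k_BT\ln(3/2)$. It measures correlations inside $r_1=0.9R_{\rm TF}$ and counts defects inside $r_2=0.7R_{\rm TF}$.

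Landau levels are spaced by $2\hbar\Omega$. The cutoff therefore removes all excited levels wherever
\begin{equation}
\mu(r)+k_BT\ln(3/2)<2\hbar\Omega .
\label{eq:rim}
\end{equation}
In this outer region the simulated field is an LLL field, even though $\mu>\hbar\Omega$ at the centre. At $r_1$, condition \eref{eq:rim} holds for all simulated frequencies up to $k_BT=2.5\,\hbar\omega_r$.

\begin{table}[ht]
\centering
\caption{Local bound for the clouds of Ref.~\cite{Bereta}, from which the first two columns are taken. Energies are in units of $\hbar\omega_r$. The last column is the estimate of Section~\ref{sec:discussion} and is not a bound.}
\label{tab:1}
\begin{tabular}{ccccccc}
\hline\hline
$\Omega/\omega_r$&$\mu$&$k_BT_{\rm inc}$&$\mu(r_1)$&$k_BT_*(r_1)$&$\mu(r_2)$&$T_{\rm MC}(r_2)/T_{\rm inc}$\\
\hline
0.95&4.21&6.51&0.87&0.84&2.26&0.64\\
0.96&3.85&5.95&0.81&0.73&2.10&0.60\\
0.97&3.44&5.32&0.76&0.62&1.92&0.55\\
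0.98&2.97&4.59&0.70&0.52&1.73&0.51\\
0.99&2.39&3.69&0.63&0.43&1.51&0.48\\
1.00&1.74&2.69&0.60&0.38&1.32&0.50\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:1} shows that the crystal has stopped filling the disk $r<r_1$ by the time $T$ reaches $0.11$--$0.14\,T_{\rm inc}$. At $T=T_{\rm inc}/2$ and $\Omega/\omega_r=0.99$ or $1$, both \eref{eq:rim} and $T>T_*(r)$ hold for all $r>0.78R_{\rm TF}$. About a quarter of that disk, at least, is then no longer crystalline.

\section{Discussion}
\label{sec:discussion}

The two ratios in \eref{eq:ratios} have different origins. The factor $\mu/\hbar\Omega$ comes from the LLL scaling of the modulus, already present in \eref{eq:T0}. The further 3\% is a modest numerical gain, but it replaces the assumption that fluctuations soften the lattice by a proof that they do. The bound is not expected to be sharp. Hu and MacDonald~\cite{Hu} locate a first-order transition of the model \eref{eq:K} at $1/2t=43.5\pm1.0$, that is at $k_BT_{\rm MC}\simeq\mu^2/(87\,gn_v)$, or $T_{\rm MC}\simeq0.73\,T_*$. Our argument discards the variance of the stress in \eref{eq:Born}, and it makes no use of the sixfold anisotropy of $S_q$.

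Gifford and Baym anticipated that dislocations would invade a trapped cloud from its edge~\cite{GB}. The quadratic dependence on $\mu(r)$ makes this effect strong, and suggests an origin for the factor of two found in Ref.~\cite{Bereta}. Defects should become numerous in the counting region when the molten rim reaches $r_2$. Evaluating $T_{\rm MC}$ at $\mu(r_2)$ gives $0.48$--$0.64\,T_{\rm inc}$ with no fitted parameter (Table~\ref{tab:1}), close to the reported ratio.

This last comparison is heuristic. At $r_2$ and at these temperatures, \eref{eq:rim} holds only for $\Omega=\omega_r$. The local density approximation is also rough near $r_1$, which lies within one lattice spacing of the edge. Moreover, the transition temperatures of Ref.~\cite{Bereta} are defined from correlation lengths fitted over the whole disk, so they need not lie below $T_*(r_1)$.

Bereta \emph{et al} also ask whether a classical field is adequate when $k_BT$ is not large compared with $\mu$. Equation~\eref{eq:Tq} involves no such condition. For their coupling, the shift $1.45\,gn_v$ is only $0.022\,\hbar\Omega$, and \eref{eq:Tq} exceeds the values of $T_*(r_1)$ in Table~\ref{tab:1} by at most 16\%. Within the LLL, the early melting of the rim is thus not an artefact of the classical description.

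The theorem does not cover Landau level mixing, which matters at the centre of the simulated clouds. It constrains the crystal only, and does not decide whether a hexatic phase follows it.

\section{Conclusion}
\label{sec:conclusion}

We have bounded the finite-temperature shear modulus of a Bose gas in the LLL, for the classical field and for the quantum gas. With the KTHNY stability criterion, the classical vortex crystal is confined to $k_BT<\mu^2/(63.4\,gn_v)$, below the limit deduced from the zero-temperature modulus. The same is true of the quantum gas at large filling factor.

An SPGPE simulation in a periodic cell, with the cutoff below the second Landau level, could test \eref{eq:main} directly, since the intermediate quantity $B$ requires only density snapshots. A lower bound on the stress fluctuations would be the natural way to bring $T_*$ closer to the Monte Carlo value.

\appendix

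\section{Properties of the auxiliary polynomial}
\label{app:p}

From the definition \eref{eq:dual},
\[
\tilde p_i=\frac{(-1)^i}{(i!)^2}\sum_{j\geq i}\frac{(j!)^2}{(j-i)!}\,p_j .
\]
Expanding \eref{eq:p} and applying this formula gives the following integers.
\begin{center}
\begin{tabular}{crrr}
\hline\hline
$j$&$\Lambda p_j$&$\Lambda\tilde p_j$&sum\\
\hline
0&$1\,828\,800$&$4\,775\,624$&$2\alpha\Lambda$\\
1&$8\,998\,080$&$-628\,288$&$4\Lambda$\\
2&$-4\,739\,168$&$554\,272$&$-2\Lambda$\\
3&$554\,440$&$-554\,440$&0\\
4&$-106\,425$&$106\,425$&0\\
5&$56\,142$&$-56\,142$&0\\
6&$-7\,938$&$7\,938$&0\\
7&$324$&$-324$&0\\
\hline\hline
\end{tabular}
\end{center}
The last column proves \eref{eq:cert}. Next, $w_1=\sum_jp_jj!=\tilde p(0)=2\alpha-p_0$. The functions $s^j$ and $j!L_j(s)$ have the same integral $j!/2^{j+1}$ against $e^{-2s}$. Hence so do $p$ and $\tilde p$, and \eref{eq:cert} gives $w_2=\alpha/2+1/4$.

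We now prove \eref{eq:major}. For $x\geq3$, \eref{eq:cert} and $p\geq0$ give $\tilde p\leq2(\alpha-3)<0$. For $0\leq x\leq3$, the terms of degree five to seven in $\tilde p$ have a non-positive sum, and $x^4\leq3x^3$. Therefore
\[
\Lambda\left(\tilde p(x)-w_1\right)\leq-x\left(628\,288-554\,272\,x+235\,165\,x^2\right)\leq0,
\]
because the quadratic has a negative discriminant. Finally, $e^{-x/2}\leq1-x/4$ holds at $x=0$ and at $x=3$, hence in between by convexity. On this interval $e^{-x}\tilde p\leq w_1e^{-x}\leq w_1(1-x/4)^2$.

\section{Evaluation of $D_q$ and thermodynamic limit}
\label{app:D}

Write $\psi_\pm=\tau_{\pm q}\psi$, $\rho_\pm=|\psi_\pm|^2$ and $\psi_i=Y_i\psi$. Then
\[
|\psi_1|^2+|\psi_2|^2=(\rho_++\rho_-)/2,\qquad\psi_1^2+\psi_2^2=\psi_+\psi_- .
\]
From $X_i\rho=2\,{\rm Re}\,\bar\psi\psi_i$ and $X_i^2\rho=2|\psi_i|^2+2\,{\rm Re}\,\bar\psi Y_i^2\psi$ we get
\begin{eqnarray*}
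\sum_i(X_i\rho)^2=\rho(\rho_++\rho_-)+2\,{\rm Re}\,\bar\psi^2\psi_+\psi_-,\\
\sum_iX_i^2\rho=\rho_++\rho_-+2\rho .
\end{eqnarray*}
We insert these in $X^2\mathcal K=\int d^2r\,\{g(X\rho)^2+(g\rho-\mu)X^2\rho\}$ and use $\int\rho\rho_+=\int\rho\rho_-$. The result is $D_q=g(2b_q+c_q+m_0)-2\mu n$, where
\[
b_q=\frac1A\int d^2r\,\langle\rho\rho_+\rangle,\qquad c_q=\frac1A\,{\rm Re}\int d^2r\,\langle\bar\psi^2\psi_+\psi_-\rangle .
\]
The virial identity \eref{eq:virial} turns this into \eref{eq:D}. The expressions \eref{eq:bc} follow from \eref{eq:cont}, since $\rho_+(z)=\rho(z+d)$ and
\begin{equation}
\bar\psi^2\psi_+\psi_-=e^{-x_q}\varrho(z+d,\bar z)\,\varrho(z-d,\bar z).
\label{eq:anom}
\end{equation}

Formulas \eref{eq:bc} define $b_q$ and $c_q$ for all complex $q$. Clearly $|b_q|\leq m_0$ and $|\nabla_qb_q|\leq[\sqrt x]\leq\sqrt{m_0m_1}\leq m_0$. The modulus of \eref{eq:anom} is $\rho\sqrt{\rho_+\rho_-}$, so H\"older's inequality gives
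\[
\Bigl|\sum_kS_ke^{\bar kq/2}\Bigr|\leq m_0\,e^{|q|^2/4}.
\]
The sum is an entire function of $q$, and Cauchy's estimate bounds its derivative on bounded sets. Thus $b_q/m_0$ and $c_q/m_0$ are bounded by 1 and locally Lipschitz, with constants independent of the state and of $N_v$. The weight $p(x_q)e^{-x_q}$ decays rapidly and the mesh of wave vectors tends to zero. The sums in Step~2 therefore differ from the integrals over $d^2q/4\pi=ds\,d\phi/2\pi$ by $o(1)$, since $m_0$ and $n$ are bounded.

\section{The quantum gas}
\label{app:quantum}

\emph{Proof of \eref{eq:quantum}.} Equation~\eref{eq:key} uses only \eref{eq:Born}, \eref{eq:dual} and \eref{eq:cert}, so it remains valid. Let $\hat a_j$ annihilate an atom in the $j$th LLL orbital. Let $|l\rangle$ be the eigenstates of $\hat\mathcal K$, with eigenvalues $K_l$ and Gibbs weights $P_l$. From $e^s-1\geq s$ we have $P_l-P_{l'}\geq P_{l'}(K_{l'}-K_l)/k_BT$, hence
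\[
\fl 1=\langle\hat a_j\hat a_j^\dagger-\hat a_j^\dagger\hat a_j\rangle=\sum_{l,l'}|\langle l|\hat a_j|l'\rangle|^2(P_l-P_{l'})\geq\frac{\langle\hat a_j^\dagger(\hat a_j\hat{\mathcal K}-\hat{\mathcal K}\hat a_j)\rangle}{k_BT}.
\]
The numerators add up to $A(gm_0-\mu n)$, so that $gm_0\leq\mu n+\theta$.

By \eref{eq:rhoq}, normal ordering subtracts $e^{-x_q}\hat N/A^2$ from the positive operator $\hat\rho_q^\dagger\hat\rho_q$, where $\hat N$ is the atom number. Thus $S_q\geq n^2\delta_{q,0}-e^{-x_q}n/A$, and
\[
[p]\geq p_0n^2-w_1'\,n_vn,\qquad w_1'=\frac1{N_v}\sum_qp(x_q)e^{-x_q}\to w_1 .
\]
Inserting both inequalities in \eref{eq:key} and maximizing over $n$ gives
\[
G\leq\frac{(\alpha\mu+w_1'gn_v)^2}{16p_0g}+\frac{\alpha\theta}4 .
\]
This proves \eref{eq:quantum}, because $w_1/\alpha\simeq1.4462$.

\medskip
\emph{Proof of \eref{eq:semi}.} All implied constants below are absolute. Let $\mathcal B=(g/4)\sum_q(x_q^2-2x_q)|\rho_q|^2$, whose average is $B$, and set $\mathcal K_\lambda=\mathcal K-\lambda A\mathcal B$ for $0\leq\lambda\leq1/2$.

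We first treat the classical field with energy $\mathcal K_\lambda$. Applying $2m_1=m_0$ and \eref{eq:m2} to a single field gives $A|\mathcal B|\leq g\|\psi\|_4^4/4$, where $\|\cdot\|_4$ is the $L^4$ norm on the cell. The virial identity becomes $gm_0-2\lambda\langle\mathcal B\rangle=\mu n+\theta$. For $t\leq1$ it implies $n=O(\mu/g)$ and $m_0=O(\mu^2/g^2)$.

By polarization, the symmetric four-linear form associated with $A\mathcal B$ is bounded by a constant times $g$ times the product of the $L^4$ norms of its arguments. Also $\|Y_i\psi\|_4\leq\|\psi\|_4$. Hence $\langle X_i^2\mathcal B\rangle=O(gm_0)$, uniformly in $q$. Equations~\eref{eq:virial} and \eref{eq:D} therefore acquire errors $O(\lambda\mu^2/g)$, and the rest of Section~\ref{sec:modulus} is unchanged. In place of \eref{eq:Bfinal} we obtain, uniformly in $\lambda$,
\begin{equation}
g\langle\mathcal B\rangle_\lambda/\mu^2\leq F(t)+O(\lambda)+o(1).
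\label{eq:tilt}
\end{equation}

Let $Z_{\rm q}(\mu,\lambda)$ be the partition function of the normally ordered $\mathcal K_\lambda$, and let $Z_{\rm c}(\mu,\lambda)$ be the classical one, with measure $\prod_jd^2a_j/\pi$ on the mode amplitudes. The Berezin--Lieb inequalities~\cite{Berezin,Lieb}, which we use as in Ref.~\cite{LSY}, state that $Z_{\rm q}$ is at least $Z_{\rm c}$ and at most the classical partition function of the antinormal symbol $e^{-\Delta}\mathcal K_\lambda$, where $\Delta=\sum_j\partial_{a_j}\partial_{\bar a_j}$.

The operator $\tau_q$ is a pure phase if $q/N_v$ belongs to the reciprocal lattice of the cell, and is traceless otherwise. Accordingly, $\Delta|(\psi,\tau_q\psi)|^2$ equals $2(N_v+1)\|\psi\|^2$ or $2\|\psi\|^2$. Since $\int_0^\infty(x^2-2x)e^{-x}dx=0$, $\Delta$ maps the quartic part of $\mathcal K_\lambda$ to $\delta\mu\|\psi\|^2$, with $\delta\mu\to2gn_v$ as $N_v\to\infty$. Thus
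\[
e^{-\Delta}\mathcal K_\lambda=\mathcal K_\lambda-\delta\mu\|\psi\|^2+N_v(\mu+\delta\mu/2).
\]
Dropping the positive constant gives $Z_{\rm q}(\mu,\lambda)\leq Z_{\rm c}(\mu+\delta\mu,\lambda)$.

By convexity of $\ln Z_{\rm q}$ in $\lambda$, the quantum value of $B$ obeys
\begin{eqnarray*}
\lambda B&\leq&\frac{k_BT}A\ln\frac{Z_{\rm q}(\mu,\lambda)}{Z_{\rm q}(\mu,0)}\leq\frac{k_BT}A\ln\frac{Z_{\rm c}(\mu+\delta\mu,\lambda)}{Z_{\rm c}(\mu,0)}\\
&=&\int_0^\lambda d\lambda'\,\langle\mathcal B\rangle_{\lambda'}+\int_\mu^{\mu+\delta\mu}d\mu'\,n(\mu',\lambda).
\end{eqnarray*}
The first integral is controlled by \eref{eq:tilt}, and the second is $O(\eta\mu^2/g)$. Hence $\limsup gB/\mu^2\leq F(t)+O(\lambda)+O(\eta/\lambda)$. Choosing $\lambda=\sqrt\eta$ and using $G\leq B$ proves \eref{eq:semi}.

\end{document}
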